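\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mpm}{\mathrm{pm}}

\title{Simplex Matching with Sets of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the simplex matching problem, a vertex set is to be partitioned into edges and triples at minimum cost, and every triple costs at least half of its perimeter. Anshelevich and Karagiozova solved this problem in polynomial time. We determine how far their result extends to larger sets. We give a strongly polynomial algorithm for partitioning into edges and listed sets of any size, provided that every odd set costs at least half of its Held--Karp bound and every even set costs at least as much as some perfect matching on it. This condition is exact: any other linear lower bound on the cost of a set in terms of its edge costs leaves the problem NP-hard. We also obtain a min-max theorem and an extended formulation, and hence a linear program with integrality gap one for the terminal backup problem. The key step is to show that a blossom which is covered from inside needs only one large set.
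\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Matchings with Larger Sets}

Partitioning a set into pairs at minimum cost is the weighted perfect matching problem, solved by Edmonds~\cite{Edm65}. Once triples are allowed, the problem is NP-hard~\cite{Karp72}. Two lines of work identify tractable cases in between.

The first line concerns packings of subgraphs. Cornu\'ejols, Hartvigsen, and Pulleyblank~\cite{CHP82} showed that a maximum number of vertices can be covered in polynomial time by disjoint edges and members of a given list of factor-critical subgraphs (see also Hell and Kirkpatrick~\cite{HK84}). With arbitrary weights this problem contains $3$-dimensional matching, so the weights have to be restricted. Cornu\'ejols and Pulleyblank~\cite{CP80} solved the weighted problem for perfect $2$-matchings without triangles, where edges may be used twice. Pap~\cite{Pap04} gave a totally dual integral system and algorithms for more general restrictions on the odd cycles. In these results the sets may be large, but they have no costs of their own: a set costs exactly half of a cycle through it.

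The second line lets the sets have their own costs, but only for size three. Anshelevich and Karagiozova~\cite{AK11} solved the \emph{simplex matching problem}, in which the cost of every triple satisfies the \emph{simplex condition}
\[
c(\{u,v,w\}) \ge \tfrac12\bigl(c(uv)+c(vw)+c(wu)\bigr).
\]
This is also a case of the weighted general factor problem~\cite{DP18,Kob23}, and Shao and \v{Z}ivn\'y~\cite{SZ23} gave a strongly polynomial algorithm for it. Its main application is the \emph{terminal backup problem}~\cite{AK11,XAC08}, which asks for a cheapest subgraph in which every terminal is connected to another terminal. Bern\'ath, Kobayashi, and Matsuoka~\cite{BKM15} extended the algorithm to higher connectivity requirements. The simplex matching algorithms above are based on local improvement. Fukunaga~\cite{Fuk16} pointed out that an LP-based exact algorithm for generalized terminal backup calls for a relaxation with integrality gap one that extends the one for edge covers. We know of no such relaxation even for unit requirements.

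Two questions thus remain. Which conditions on the costs keep the problem tractable when sets of any size have costs of their own? And what is the linear programming duality behind simplex matching? We have not seen the first question stated in print in this generality. This paper answers it for all linear conditions, and it answers the second question.

\subsection{Our Results}

Let $G=(V,E)$ be a simple graph with $n$ vertices. For $X\subseteq V$, we write $E[X]$ for the set of edges inside $X$ and $\delta(X)$ for the set of edges with exactly one end in $X$. We abbreviate $X\setminus\{r\}$ to $X-r$, and we write $f(A)=\sum_{a\in A}f(a)$ for a vector $f$.

Let $\cU$ be a family of nonempty subsets of $V$, none of size two, whose members we call \emph{groups}. Every edge $e$ has a cost $c(e)$ and every group $U$ has a cost $c(U)$. Costs may be negative. A \emph{factor} of $X\subseteq V$ is a set $N\subseteq E\cup\cU$ whose members partition $X$. Let $\opt(X)$ be the minimum of $c(N)$ over the factors $N$ of $X$, and let $\mpm(X)$ be the minimum cost of a perfect matching of $G[X]$. A minimum over an empty set is $+\infty$.

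For $U\subseteq V$ with $|U|\ge3$, let $H(U)$ be the set of vectors $x\in\mathbf{R}^E_{\ge0}$ that are supported on $E[U]$ and satisfy
\begin{align}
x(\delta(v))&=1 &&(v\in U),\label{eq:deg}\\
x(\delta(Y))&\ge1 &&(Y\subsetneq U,\ |Y|\text{ odd}).\label{eq:cut}
\end{align}
We call $c$ \emph{admissible} if every group $U$ with $|U|\ge3$ has a vector $x^U\in H(U)$ with
\begin{equation}\label{eq:adm}
c(U)\ge \sum_{e\in E}c(e)\,x^U(e).
\end{equation}
Groups of size one may have any cost.

If $|U|$ is odd, then one side of every cut of $U$ is odd, so (\ref{eq:cut}) holds for all nonempty $Y\subsetneq U$. In this case $2H(U)$ is the subtour elimination polytope of $G[U]$, and (\ref{eq:adm}) says that $U$ costs at least half of its Held--Karp bound~\cite{HK70}. It suffices, for instance, that $U$ costs at least half of some cycle with vertex set $U$. For $|U|=3$, this is the simplex condition.

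For $X\subseteq V$ of odd size, the \emph{one-group problem} asks for the value and a minimizer of
\[
\sigma(X)=\min\{c(U)+\mpm(X\setminus U)\mid U\in\cU,\ U\subseteq X\}.
\]
Our main result reduces the whole problem to this special case.

\begin{theorem}\label{thm:algo}
If $c$ is admissible, then we can find a minimum cost factor of $V$, or conclude that there is none, by solving $O(n^2)$ one-group problems and performing $O(n^2(n+|E|))$ further operations. In particular, the problem is solvable in strongly polynomial time when $\cU$ is given as a list.
\end{theorem}

The proof is in Section~\ref{sec:algo}. The algorithm does not need to know the vectors $x^U$.

Admissibility cannot be weakened. Fix $k\ge3$ and a rational vector $a=(a_{ij})_{1\le i<j\le k}$. Let $\mathrm{SP}(a)$ be the problem of finding a minimum cost factor when $G$ is complete and every listed group has the form $U=\{v_1,\dots,v_k\}$ with
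\[
c(U)\ge\sum_{i<j}a_{ij}\,c(v_iv_j).
\]
We regard $a$ as a vector on the edges of the complete graph on $[k]=\{1,\dots,k\}$.

\begin{theorem}\label{thm:dich}
The problem $\mathrm{SP}(a)$ is solvable in strongly polynomial time if $a\in H([k])$, and it is NP-hard otherwise.
\end{theorem}

The first half follows from Theorem~\ref{thm:algo}, and the second half is proved in Appendix~\ref{app:hard}. We also prove a min-max theorem (Theorem~\ref{thm:minmax}) and derive an extended formulation from it (Theorem~\ref{thm:ef}). These give the relaxation sought by Fukunaga for the original terminal backup problem, which has unit requirements and no capacities (Corollary~\ref{cor:backup}). We do not settle the capacitated version.

\subsection{Key Ingredient: One Group per Blossom}

In Edmonds' algorithm, the dual variable of a blossom $S$ may grow because some edge has to leave $S$. With groups, $S$ can also be covered from inside, so the growth must stop at $\opt(S)$. This value is an instance of the very problem that we want to solve. We show that $\opt(S)=\sigma(S)$ for every blossom.

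The idea of stopping at a blossom that can be covered from inside comes from~\cite{CHP82,CP80,Pap04}. Our identity is a weighted form of a fact underlying~\cite{CHP82}: a factor-critical graph that can be covered at all can be covered by one large set and a matching. For triples, it is closely related to the local optimality criteria of~\cite{AK11,DP18}. To handle sets of any size, we mix $x^U$ with a matching on $U$ and decompose the mixture in the perfect matching polytope. This is in the spirit of Wolsey's analysis of Christofides' algorithm~\cite{Wol80}.

\subsection{Organization of the Paper}

Section~\ref{sec:ef} states the min-max theorem and derives the extended formulation. Section~\ref{sec:one} proves the one-group identity, and Section~\ref{sec:weak} uses it to prove weak duality. Section~\ref{sec:algo} presents the algorithm, which also establishes strong duality. Applications are given in Section~\ref{sec:app}, and Section~\ref{sec:conc} has some remarks. The hardness proof is in the appendix.

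\section{Min-Max Theorem and Extended Formulation}\label{sec:ef}

We use the following theorem.

\begin{theorem}[Edmonds~\cite{Edm65}]\label{thm:edm}
Let $x$ be a nonnegative vector on the edges of a multigraph. Suppose that $x(\delta(v))=1$ for every vertex $v$ and that $x(\delta(Y))\ge1$ for every vertex set $Y$ of odd size. Then $x$ is a convex combination of perfect matchings.
\end{theorem}

If $U$ is a group of even size, then Theorem~\ref{thm:edm} and (\ref{eq:adm}) give $\mpm(U)\le c(U)$. Such a group can be deleted without changing any value $\opt(X)$. In Sections~\ref{sec:ef}--\ref{sec:algo}, we therefore assume that $c$ is admissible and that \emph{all groups have odd size}.

Let $\cL$ be a laminar family of odd subsets of $V$ that contains all singletons. The \emph{children} of $S\in\cL$ are the maximal members of $\cL$ properly contained in $S$. A \emph{blossom system} $\cB$ consists of such a family and, for each $S\in\cL$ with $|S|\ge3$, an edge set $C_S\subseteq E[S]$ that becomes a cycle through all children of $S$ when these are contracted. The cycle is odd, because $S$ and its children are odd. Let $C$ be the union of the sets $C_S$.

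For $z\in\mathbf{R}^{\cL}$ and $X\subseteq V$, put
\[
Z(X)=\sum\{z(S)\mid S\in\cL,\ S\subseteq X\}.
\]
We say that $z$ is \emph{feasible} for $\cB$ if
\begin{align}
&z(S)\ge0 &&(S\in\cL,\ |S|\ge3),\label{eq:D1}\\
&\textstyle\sum_{S\in\cL:\,e\in\delta(S)}z(S)\le c(e) &&(e\in E),\ \text{with equality if } e\in C,\label{eq:D2}\\
&Z(S)\le\sigma(S) &&(S\in\cL).\label{eq:D3}
\end{align}
An edge is \emph{tight} if it satisfies (\ref{eq:D2}) with equality.

\begin{example}
Let $G$ be the complete graph on $\{v_1,v_2,v_3,u,w\}$, and let $U=\{v_1,v_2,v_3\}$ be the only group. All costs are $0$, except that $c(uw)=1$. The only factor is $\{U,uw\}$, so $\opt(V)=1$. Let $\cL$ consist of $V$ and the singletons, and let $C_V$ be the cycle $u,v_1,w,v_2,v_3$. The vector with $z(V)=1$ and all other entries $0$ is feasible. Note that $Z(V)>c(U)$: constraint (\ref{eq:D3}) accounts for the cost of completing a group, and not only for the group itself.
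\end{example}

Constraint (\ref{eq:D3}) involves only factors with one group. Nevertheless, it yields a lower bound for all factors, as we prove in Sections~\ref{sec:one} and~\ref{sec:weak}.

\begin{proposition}\label{prop:weak}
If $z$ is feasible for a blossom system, then $Z(X)\le\opt(X)$ for every $X\subseteq V$.
\end{proposition}

The algorithm in Section~\ref{sec:algo} attains equality for $X=V$, which gives the following theorem.

\begin{theorem}\label{thm:minmax}
If $V$ has a factor, then $\opt(V)$ is the maximum of $Z(V)$ over all blossom systems and all feasible $z$. If $c$ is integral, then the maximum is attained by a half-integral $z$.
\end{theorem}

We now turn this into a linear description. Fix $x^U\in H(U)$ for each group with $|U|\ge3$, and put $x^U=0$ if $|U|=1$. For a factor $N$ of any vertex set, let $x^N\in\mathbf{R}^E$ be the characteristic vector of $N\cap E$ plus $\sum_{U\in N\cap\cU}x^U$. Let $y^N\in\mathbf{R}^{\cU}$ be the characteristic vector of $N\cap\cU$. Define
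\begin{align*}
D&=\{(0,s)\in\mathbf{R}^E\times\mathbf{R}^{\cU}_{\ge0}\mid s(U)=0\text{ whenever }|U|=1\},\\
P&=\mathrm{conv}\{(x^N,y^N)\mid N\text{ is a factor of }V\}+D.
\end{align*}
A linear function $c\cdot x+p\cdot y$ takes the value $c(N)$ at $(x^N,y^N)$ if we set $c(U)=c\cdot x^U+p(U)$. It is nonnegative on $D$ exactly when these costs satisfy (\ref{eq:adm}). For simplex matching there is no choice of $x^U$, and $P$ is the natural polyhedron of the problem.

Let $\cN(S)$ be the set of factors of $S$ that contain exactly one group. For a blossom system $\cB$, introduce variables $u\in\mathbf{R}^E$ and $\lambda(S,N)\ge0$ for $S\in\cL$ and $N\in\cN(S)$. Let $Q_{\cB}$ be the set of all $(x,y)$ for which the following system has a solution:
\begin{align*}
&(x,y)-(u,0)-\sum_{S\in\cL}\sum_{N\in\cN(S)}\lambda(S,N)\,(x^N,y^N)\in D,\\
&u(e)\ge0 &&(e\in E\setminus C),\\
&u(\delta(S))+\sum_{R\in\cL:\,R\supseteq S}\ \sum_{N\in\cN(R)}\lambda(R,N)\ge1 &&(S\in\cL),\ \text{with equality if }|S|=1.
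\end{align*}
The last line is the odd cut inequality for $S$, extended by the option of covering $S$ with a one-group factor. Note that $u$ may be negative on $C$.

\begin{theorem}\label{thm:ef}
If $V$ has a factor, then $P=\bigcap_{\cB}Q_{\cB}$, where $\cB$ ranges over all blossom systems.
\end{theorem}

\begin{proof}
Consider an objective $(c,p)$ that is nonnegative on $D$. The LP dual of minimizing it over $Q_{\cB}$ is to maximize $Z(V)$ subject to (\ref{eq:D1})--(\ref{eq:D3}). For the zero objective, this dual is feasible, and it is bounded by Proposition~\ref{prop:weak}. Hence $Q_{\cB}\ne\emptyset$.

By LP duality and Proposition~\ref{prop:weak}, the infimum of $(c,p)$ over $Q_{\cB}$ is at most $\opt(V)$, which is its minimum over $P$. Every other objective is unbounded below on both $P$ and $Q_{\cB}$. Thus $P\subseteq Q_{\cB}$.

Conversely, for each objective that is bounded below on $P$, Theorem~\ref{thm:minmax} gives a system $\cB$ such that the minimum over $Q_{\cB}$ equals the minimum over $P$. So every inequality valid for $P$ is valid for the intersection.
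\end{proof}

\section{Factors with One Group}\label{sec:one}

We start with a lemma about a single group. Parallel edges are allowed in it.

\begin{lemma}\label{lem:local}
Let $U$ be a group. Let $L$ be a set of new edges with arbitrary costs that forms a matching on $U$, and let $A$ be the set of vertices of $U$ not covered by $L$. For $v\in A$, let $g(v)$ be the minimum cost of a perfect matching of $U-v$ that uses edges of $E[U]$ and $L$. Then every $g(v)$ is finite, and
\[
\sum_{v\in A}\bigl(g(v)-c(U)\bigr)\le c(L)-c(U).
\]
\end{lemma}

\begin{proof}
Let $a=|A|$, which is odd. If $a=1$, then $L$ is a perfect matching of $U-v$ for the vertex $v\in A$, and the statement follows. Suppose that $a\ge3$.

Add a new vertex $s$, and join it to each $v\in A$ by an edge of cost $0$. Define a vector $x$ that equals $1/a$ on these edges and on the edges of $L$, and equals $\frac{a-1}{a}x^U$ on $E[U]$. Then $x(\delta(v))=1$ for every $v\in U\cup\{s\}$.

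Since $|U|+1$ is even, every odd cut is $\delta(Y)$ for an odd set $Y\subseteq U$. If $Y=U$, then $x(\delta(Y))=1$. Otherwise, $E[U]$ contributes at least $\frac{a-1}{a}$ by (\ref{eq:cut}). Moreover, as $Y$ is odd, it contains a vertex of $A$ or is left by an edge of $L$, which contributes at least $1/a$. Hence $x(\delta(Y))\ge1$.

By Theorem~\ref{thm:edm}, $x$ is a convex combination of perfect matchings. For each $v\in A$, those that contain $sv$ have total coefficient $1/a$, and each of them costs at least $g(v)$. So $g(v)$ is finite, and (\ref{eq:adm}) gives
\[
\frac1a\sum_{v\in A}g(v)\le \frac1a\,c(L)+\frac{a-1}{a}\,c(U).
\]
Multiplying by $a$ and subtracting $a\,c(U)$ completes the proof.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:one}
Let $r\in X\subseteq V$, and suppose that $\opt(X-r)=\mpm(X-r)<+\infty$. Then $\opt(X)=\sigma(X)$.
\end{lemma}

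\begin{proof}
Clearly $\opt(X)\le\sigma(X)$, so we may assume that $X$ has a factor. Among the minimum cost factors of $X$, let $N$ have the fewest groups. As $|X|$ is odd, $N$ has an odd number of groups. Suppose, for a contradiction, that it has more than one.

Let $M$ be a perfect matching of $X-r$ with $c(M)=\opt(X-r)$. Let $F=N\cap E$, and let $W$ be the union of the groups in $N$. Then $F$ is a perfect matching of $X\setminus W$. The symmetric difference of $M$ and $F$ decomposes into vertex-disjoint components of the following kinds:
\begin{itemize}
\item alternating cycles that avoid $W$;
\item alternating paths that have both ends in $W$, no other vertex in $W$, and both end edges in $M$;
\item one alternating path $P_0$ from $r$ to a vertex $r'\in W$. If $r\in W$, we take $r'=r$ and let $P_0$ have no edges. Otherwise, $P_0$ starts in $F$ and ends in $M$.
\end{itemize}
Every vertex of $W$ is an end of exactly one of these paths. We call a path of the second kind a \emph{chord} of $U$ if both ends lie in the same group $U$, and a \emph{link} otherwise.

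For a component $K$, put $\gamma(K)=c(K\cap M)-c(K\cap F)$. To \emph{switch} $K$ is to replace $K\cap F$ by $K\cap M$ in $N$. This changes the cost by $\gamma(K)$.

Let $U$ be a group in $N$. For each chord $K$ of $U$, create a new edge of cost $\gamma(K)$ between its ends, and let $L_U$ be the resulting matching. The set $A_U$ of vertices of $U$ not covered by $L_U$ consists of the ends of links in $U$, together with $r'$ if $r'\in U$. For $v\in A_U$, put $h(v)=g(v)-c(U)$, with $g$ as in Lemma~\ref{lem:local}. That lemma gives
\begin{equation}\label{eq:local}
\sum_{v\in A_U}h(v)\le c(L_U)-c(U).
\end{equation}

To \emph{open} $U$ at $v\in A_U$, take a matching that attains $g(v)$. Remove $U$ from $N$, add the edges of this matching that belong to $E[U]$, and switch the chords that correspond to its edges in $L_U$. Afterwards $v$ is uncovered, and every other vertex of $X$ is covered once. The cost changes by $h(v)$. Openings of different groups use different components, and they use neither a link nor $P_0$. We obtain three inequalities.
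\begin{enumerate}
\item[(i)] Switching a cycle $K$ gives a factor of $X$, so $\gamma(K)\ge0$.
\item[(ii)] Let $K$ be a link with ends $v$ and $w$. Open the two groups at $v$ and $w$, and switch $K$. The result is a factor of $X$ with fewer groups than $N$. By the choice of $N$, we have $\gamma(K)+h(v)+h(w)>0$.
\item[(iii)] Open the group containing $r'$ at $r'$, and switch $P_0$. The result is a factor of $X-r$, so $c(N)+\gamma(P_0)+h(r')\ge c(M)$.
\end{enumerate}
There is at least one link. Indeed, some group $U$ in $N$ does not contain $r'$, and $A_U$ has odd size.

Now $c(M)$ equals $c(F)$ plus the sum of $\gamma(K)$ over all components. Using (\ref{eq:local}) and (i), and then (ii) and (iii), we get
\begin{align*}
c(M)&=c(N)+\sum_{U\in N\cap\cU}\bigl(c(L_U)-c(U)\bigr)+\gamma(P_0)+\sum_{K\text{ link}}\gamma(K)+\sum_{K\text{ cycle}}\gamma(K)\\
&\ge c(N)+\gamma(P_0)+h(r')+\sum_{K\text{ link with ends }v,w}\bigl(\gamma(K)+h(v)+h(w)\bigr)\\
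&>c(M).
\end{align*}
This contradiction shows that $N$ has exactly one group.
\end{proof}

\section{Proof of Proposition~\ref{prop:weak}}\label{sec:weak}

Fix a blossom system and a feasible vector $z$. We first record the usual property of blossoms.

\begin{lemma}\label{lem:near}
For $r\in S\in\cL$, there is a perfect matching $M\subseteq C$ of $S-r$ with $c(M)=Z(S-r)$.
\end{lemma}

\begin{proof}
We construct $M$ by induction on $|S|$ so that, for every $R\in\cL$, it contains one edge of $\delta(R)$ if $R\subseteq S-r$ and none otherwise. If $|S|=1$, take $M=\emptyset$. Otherwise, take the alternate edges of $C_S$ that cover all children except the one containing $r$. Each child now has one distinguished vertex, namely $r$ or an end of a chosen edge. Apply induction to each child and this vertex. The union of all these edges has the stated property. Since the edges of $C$ are tight, $c(M)=Z(S-r)$.
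\end{proof}

\begin{lemma}\label{lem:lower}
Let $X\subseteq V$, and suppose that $Z(S)\le\opt(S)$ for every $S\in\cL$ with $S\subseteq X$. Then $Z(X)\le\opt(X)$.
\end{lemma}

\begin{proof}
Let $N$ be a factor of $X$. Among the sets in $\cL$ that are unions of members of $N$, let $\cK$ be the family of maximal ones. These sets are disjoint, and the members of $N$ inside $K\in\cK$ cost at least $\opt(K)\ge Z(K)$ in total.

Let $N'$ be the rest of $N$. It contains no group of size one, because $\cL$ contains all singletons. Let $x$ be the characteristic vector of $N'\cap E$ plus the sum of $x^U$ over the groups $U\in N'$. By (\ref{eq:adm}) and (\ref{eq:D2}),
\[
c(N')\ge\sum_{e\in E}c(e)x(e)\ge\sum_{S\in\cL}z(S)\,x(\delta(S)).
\]
We bound the term of each $S\in\cL$.
\begin{itemize}
\item If $S$ lies in a member of $\cK$, then $x(\delta(S))=0$.
\item If $S\not\subseteq X$, then the term is nonnegative. This follows from (\ref{eq:D1}) if $|S|\ge3$, and from $x(\delta(S))=0$ if $|S|=1$.
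\item Suppose that $S\subseteq X$ lies in no member of $\cK$. Then $S$ is not a union of members of $N$, so some member meets both $S$ and $V\setminus S$. By laminarity, this member belongs to $N'$. It contributes at least $1$ to $x(\delta(S))$, since for an odd group (\ref{eq:cut}) holds for all cuts. If $|S|=1$, then $x(\delta(S))=1$ by (\ref{eq:deg}). If $|S|\ge3$, then $z(S)\ge0$. In both cases the term is at least $z(S)$.
\end{itemize}
Adding these bounds to the bounds for the members of $\cK$ gives $c(N)\ge Z(X)$.
\end{proof}

By Lemma~\ref{lem:lower}, it remains to show that $Z(S)\le\opt(S)$ for every $S\in\cL$. We use induction on $|S|$. Choose $r\in S$. The induction hypothesis and Lemma~\ref{lem:lower} give $Z(S-r)\le\opt(S-r)$. Together with Lemma~\ref{lem:near}, this shows
\[
Z(S-r)\le\opt(S-r)\le\mpm(S-r)\le Z(S-r).
\]
So equality holds throughout, and Lemma~\ref{lem:one} applies to $S$. By (\ref{eq:D3}), we obtain $\opt(S)=\sigma(S)\ge Z(S)$. This proves Proposition~\ref{prop:weak}.

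\section{Algorithm}\label{sec:algo}

We now prove Theorems~\ref{thm:algo} and~\ref{thm:minmax}. The method is Edmonds' primal-dual algorithm (see~\cite[Chapter~26]{Sch03}), with one more way to end a search.

The maximal members of $\cL$ are called \emph{nodes}. We maintain the following data:
\begin{itemize}
\item a blossom system and a feasible vector $z$;
\item a set $J$ of tight edges that forms a matching on the nodes;
\item a set of \emph{closed} nodes, each of which is not covered by $J$ and satisfies $Z(S)=\sigma(S)$.
\end{itemize}
A node is \emph{active} if it is neither covered by $J$ nor closed. We solve the one-group problem for a set when it enters $\cL$.

Initially, $\cL$ consists of the singletons, $J$ is empty, and no node is closed. We set $z(\{v\})=-\beta$ for all $v$, where $\beta\ge0$ bounds the absolute costs of all edges and all groups of size one. We take $\beta$ integral if $c$ is integral.

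While there is an active node, we run a \emph{phase}. A phase grows a $J$-alternating tree of tight edges on the nodes, rooted at an active node. Nodes at even depth are \emph{outer}. Nodes at odd depth are \emph{inner}, and each of them is joined to its only successor in the tree by an edge of $J$. We repeatedly apply the first of the following steps that is possible.

\begin{enumerate}
\item \emph{Close.} An outer node $S$ has $Z(S)=\sigma(S)$. Exchange $J$ along the tree path from the root to $S$, declare $S$ closed, and end the phase.

\item \emph{Augment.} A tight edge $e$ joins an outer node $S$ to a node $R$ that is outside the tree and is not covered by $J$. Exchange $J$ along the tree path to $S$ followed by $e$. If $R$ was closed, it is no longer closed. End the phase.

\item \emph{Grow.} A tight edge joins an outer node to a node $R$ that is outside the tree and is covered by $J$. Add $R$ and its partner in $J$ to the tree.

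\item \emph{Shrink.} A tight edge joins two distinct outer nodes, and hence forms an odd cycle with the tree. Add the union $S$ of the nodes on this cycle to $\cL$, with this cycle as $C_S$ and with $z(S)=0$. Remove the edges of the cycle from $J$. The new node is outer.

\item \emph{Expand.} An inner node $S$ with $|S|\ge3$ has $z(S)=0$. Let $R_1$ be the child of $S$ met by the tree edge from the predecessor of $S$, and let $R_2$ be the child met by $J$. Remove $S$ from the blossom system. Add to $J$ the alternate edges of $C_S$ that cover all children except $R_2$. In the tree, replace $S$ by the path of even length from $R_1$ to $R_2$ in $C_S$. The other children leave the tree, matched in pairs.

\item \emph{Change $z$.} Increase $z$ by $\varepsilon$ on the outer nodes and decrease it by $\varepsilon$ on the inner nodes. Here $\varepsilon$ is the minimum of the following quantities:
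\begin{itemize}
\item $\sigma(S)-Z(S)$, for each outer node $S$;
\item the slack in (\ref{eq:D2}), for each edge from an outer node to a node outside the tree;
\item half of the slack, for each edge between two distinct outer nodes;
\item $z(S)$, for each inner node $S$ with $|S|\ge3$.
\end{itemize}
If $\varepsilon=+\infty$, stop and report that $V$ has no factor.
\end{enumerate}

\paragraph{Correctness.}
Step~6 preserves feasibility by the choice of $\varepsilon$. It does not change the slack of an edge in $C$, in $J$, or in the tree, and it does not affect closed nodes. Steps~1, 2, 3, and~5 change no slack and no value $Z(X)$.

In Step~4, we must check (\ref{eq:D3}) for the new set $S$. Apply Proposition~\ref{prop:weak} to the system before the step, with $X=S$. It gives $Z(S)\le\opt(S)\le\sigma(S)$, and adding $S$ with $z(S)=0$ does not change $Z(S)$.

The tree has one more outer node than inner nodes, so Step~6 increases $Z(V)$ by $\varepsilon$. If $\varepsilon=+\infty$, then there are feasible vectors with $Z(V)$ arbitrarily large, and $\opt(V)=+\infty$ by Proposition~\ref{prop:weak}.

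Suppose that no active node remains. We build a factor of $V$, starting from $J$. For each closed node $S$, add a one-group factor of cost $\sigma(S)=Z(S)$. For each other node $S$, let $r\in S$ be the end of its edge in $J$, and add the matching of $S-r$ from Lemma~\ref{lem:near}. For this last kind of node, $Z(S-r)$ plus the values $z(R)$ with $r\in R$ equals $Z(S)$. Since the edges of $J$ are tight, the factor costs $Z(V)$ in total. It is optimal by Proposition~\ref{prop:weak}.

\paragraph{Number of steps.}
Each phase reduces the number of active nodes, so there are at most $n$ phases. Within a phase, a vertex that lies in an outer node stays in an outer node. Each Step~3 adds such a vertex. A set created in Step~4 is not removed during the same phase, and Step~5 removes only sets that were present at its start. Since $|\cL|\le2n$, Steps~3--5 occur $O(n)$ times per phase. After Step~6, one of Steps~1--5 is possible.

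Hence there are $O(n^2)$ steps in total, and each creates at most one set. Each step takes $O(n+|E|)$ operations if we maintain $Z(S)$ for $S\in\cL$ and $\pi(v)=\sum_{S\ni v}z(S)$ for $v\in V$.

\paragraph{Size of the numbers.}
Suppose that $c$ is integral and that the current $z$ is half-integral. For a tight edge $vw$, we have
\[
\pi(v)+\pi(w)=c(vw)+2\sum_{S\supseteq\{v,w\}}z(S),
\]
which is an integer. Thus $\pi(v)$ and $\pi(w)$ have the same fractional part. All vertices in nodes of the tree are connected by tight edges, so the slack of an edge between two outer nodes is an integer. Therefore $\varepsilon$ is half-integral, and $z$ stays half-integral.

Moreover, a finite $\varepsilon$ is at most the absolute value of an edge cost or of a finite value of $\sigma$, plus $2n\max_S|z(S)|$. So the $O(n^2)$ changes of $z$ produce numbers of polynomial length. The same holds for rational costs, as one sees by multiplying them by a common denominator.

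If $\cU$ is given as a list, then a one-group problem amounts to at most $|\cU|$ minimum cost perfect matching problems. This completes the proofs of Theorems~\ref{thm:algo} and~\ref{thm:minmax}.

\section{Applications}\label{sec:app}

\subsection{Terminal Backup}

Consider a connected network with nonnegative edge lengths and a set $T$ of at least two terminals. Let $G$ be the complete graph on $V=T$, with the shortest path distances as costs. Let $\cU$ consist of all triples, where $c(U)$ is the length of a shortest tree connecting $U$. Doubling this tree shows that $c$ is admissible.

The optimum of the terminal backup problem is $\opt(V)$~\cite{AK11,XAC08}. We recall the reason. The paths and trees of a factor together form a solution. Conversely, some optimal solution is a forest in which each component has at least two terminals. In such a tree, an even number of terminals can be paired by edge-disjoint paths. If the number is odd, pair all terminals but one, and connect the last one to the nearest of these paths. Theorem~\ref{thm:ef} now gives the following.

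\begin{corollary}\label{cor:backup}
Minimizing $c\cdot x+\sum_{U\in\cU}\bigl(c(U)-c\cdot x^U\bigr)y(U)$ over $\bigcap_{\cB}Q_{\cB}$ is a linear programming relaxation of the terminal backup problem with integrality gap one. Its constraints depend only on $|T|$, and its optimal value is computed by the algorithm of Section~\ref{sec:algo}.
\end{corollary}

The doubling argument is not limited to triples. In any metric, the groups may be an arbitrary list of sets, each priced at the length of a tree connecting it plus any nonnegative charge. As long as all pairs are available at their distances, Theorem~\ref{thm:algo} finds an optimal partition.

\subsection{Fractional Matchings with a Charge for Odd Cycles}

Theorem~\ref{thm:algo} also applies to families that are too large to list. A vertex of the fractional perfect matching polytope consists of disjoint edges with value $1$ and odd cycles with value $\frac12$. Koh and Sanit\`a~\cite{KS20} showed how to minimize the number of odd cycles among optimal fractional matchings. We can trade this number against the cost at any rate.

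\begin{corollary}
Given edge costs and $\mu\ge0$, we can find in strongly polynomial time a vertex of the fractional perfect matching polytope that minimizes its cost plus $\mu$ times its number of odd cycles.
\end{corollary}

\begin{proof}
Let the groups be the vertex sets $U$ of odd cycles. Let $c(U)$ be $\mu$ plus half the minimum cost of a cycle with vertex set $U$. These costs are admissible, so it suffices to solve the one-group problem.

For $v\in X$, let $G_v$ be obtained from $G[X]$ by adding a copy $v'$ of $v$. The copy has the same neighbors and edge costs as $v$, and it is not adjacent to $v$. Let $m_v$ be the minimum cost of a perfect matching of $G_v$. We claim that
\[
\sigma(X)=\mu+\tfrac12\min_{v\in X}\bigl(\mpm(X-v)+m_v\bigr).
\]
An odd cycle through $v$ splits into a matching that misses $v$ and an edge set that covers $v$ twice and every other vertex of the cycle once. Adding a perfect matching of the rest of $X$ to both parts proves ``$\ge$''.

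Conversely, take perfect matchings of $X-v$ and of $G_v$. Their union consists of common edges, even cycles, and one path of odd length from $v$ to $v'$. The path is an odd cycle in $G$. Keep this cycle and the common edges, and take the cheaper half of each even cycle. This proves ``$\le$'' and produces a minimizer.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that the odd cut constraints (\ref{eq:cut}) give the exact extension of the simplex condition to larger sets, and that under this condition the general problem reduces to the case of one group. The reduction loses nothing. Adding a large constant to the costs of all groups preserves admissibility, and an optimal factor of an odd set $X$ with $\sigma(X)<+\infty$ then solves the one-group problem for $X$.

Several questions remain. The formulation in Theorem~\ref{thm:ef} has exponentially many variables, and it would be interesting to find one with polynomially many. We also do not know whether weighted general factors have a similar min-max theorem. Finally, our arguments do not cover the terminal backup problem with edge capacities~\cite{BKM15,Fuk16}. There, the paths of different groups compete for capacity, so the cost of a solution is no longer a sum over its groups.

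\begin{thebibliography}{99}
\bibitem{AK11} E.~Anshelevich and A.~Karagiozova. Terminal backup, 3D matching, and covering cubic graphs. \emph{SIAM J. Comput.} 40 (2011), 678--708.
\bibitem{BKM15} A.~Bern\'ath, Y.~Kobayashi, and T.~Matsuoka. The generalized terminal backup problem. \emph{SIAM J. Discrete Math.} 29 (2015), 1764--1782.
\bibitem{CHP82} G.~Cornu\'ejols, D.~Hartvigsen, and W.~Pulleyblank. Packing subgraphs in a graph. \emph{Oper. Res. Lett.} 1 (1982), 139--143.
\bibitem{CP80} G.~Cornu\'ejols and W.~Pulleyblank. A matching problem with side conditions. \emph{Discrete Math.} 29 (1980), 135--159.
\bibitem{DP18} S.~Dudycz and K.~Paluch. Optimal general matchings. In \emph{Proc. WG 2018}; arXiv:1706.07418.
\bibitem{Edm65} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.
\bibitem{Fuk16} T.~Fukunaga. Approximating the generalized terminal backup problem via half-integral multiflow relaxation. \emph{SIAM J. Discrete Math.} 30 (2016), 777--800.
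\bibitem{HK70} M.~Held and R.~M. Karp. The traveling-salesman problem and minimum spanning trees. \emph{Oper. Res.} 18 (1970), 1138--1162.
\bibitem{HK84} P.~Hell and D.~G. Kirkpatrick. Packings by cliques and by finite families of graphs. \emph{Discrete Math.} 49 (1984), 45--59.
\bibitem{Karp72} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.
\bibitem{Kob23} Y.~Kobayashi. Optimal general factor problem and jump system intersection. In \emph{Proc. IPCO 2023}.
\bibitem{KS20} Z.~K. Koh and L.~Sanit\`a. Stabilizing weighted graphs. \emph{Math. Oper. Res.} 45 (2020), 1318--1341.
\bibitem{Pap04} G.~Pap. A TDI description of restricted 2-matching polytopes. In \emph{Proc. IPCO 2004}, 139--151.
\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SZ23} S.~Shao and S.~\v{Z}ivn\'y. Real-weighted general factors on subcubic graphs. arXiv:2301.11761.
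\bibitem{Wol80} L.~A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Math. Programming Stud.} 13 (1980), 121--134.
\bibitem{XAC08} D.~Xu, E.~Anshelevich, and M.~Chiang. On survivable access network design: complexity and algorithms. In \emph{Proc. INFOCOM 2008}.
\end{thebibliography}

\appendix

\section{Proof of the Hardness Part of Theorem~\ref{thm:dich}}\label{app:hard}

Let $a\notin H([k])$. We use the NP-hardness of $3$-dimensional matching~\cite{Karp72}, which extends to $k$-dimensional matching for every $k\ge3$. In both constructions below, each group costs exactly $\sum_{i<j}a_{ij}c(v_iv_j)$.

\subsection{When $a$ Violates (\ref{eq:deg}) or Nonnegativity}

Put $d_i=a(\delta(i))$. If $d_i\ne1$ for some $i$, choose $\rho_i\in\{1,-1\}$ with $\rho_i(d_i-1)<0$. Otherwise $a_{ij}<0$ for some $i<j$, and we put $\ell_{ij}=\ell_{ji}=1$. In both cases, all other entries of $\rho\in\mathbf{R}^k$ and $\ell\in\mathbf{R}^{k\times k}$ are $0$. Then
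\[
\eta:=\sum_i\rho_i-\Bigl(\sum_i\rho_id_i+\sum_{i<j}a_{ij}\ell_{ij}\Bigr)>0.
\]

Take an instance of $k$-dimensional matching with classes $V_1,\dots,V_k$, each of size $m$, and use its tuples as groups. For distinct $v\in V_i$ and $w\in V_j$, set $c(vw)=\rho_i+\rho_j+\ell_{ij}$. Every group then costs $\sum_i\rho_i-\eta$.

Since $\ell\ge0$, a factor with $t$ groups costs at least $m\sum_i\rho_i-\eta t$, with equality if $t=m$. Hence there is a factor of cost at most $m(\sum_i\rho_i-\eta)$ if and only if the instance has a perfect $k$-dimensional matching.

\subsection{When $a$ Violates Only (\ref{eq:cut})}

Let $Y\subsetneq[k]$ be an odd set with $\theta:=a(\delta(Y))<1$. By (\ref{eq:deg}), we have $k-|Y|\ge2$.

Take an instance of $3$-dimensional matching with classes $T_1,T_2,T_3$, each of size $m$. For each $t\in T_1$, create a set $Y_t$ of $|Y|$ new vertices and a set $D_t$ of $k-|Y|-2$ new vertices. Let $V$ consist of these vertices together with $T_2\cup T_3$. For each triple $(t,v,w)$ of the instance, create the group $Y_t\cup D_t\cup\{v,w\}$, ordered so that $Y_t$ occupies the positions in $Y$. Let $c(e)$ be the number of $t\in T_1$ with $e\in\delta(Y_t)$. Every group then costs $\theta$.

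Consider a factor of $V$ and an element $t\in T_1$. If a group of the factor meets $Y_t$, then it contains $Y_t$, and we charge its cost $\theta$ to $t$. Otherwise, an edge of the factor leaves the odd set $Y_t$, and we charge $t$ one unit for each such edge. The charges add up to the cost of the factor. Since $\theta<1$, this cost is at most $\theta m$ if and only if every $Y_t$ is covered by a group. Such a factor exists exactly when the instance has a perfect $3$-dimensional matching. \qed

\end{document}
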